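\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\bf \Large Inversion of the Ruijsenaars spectral transform\\[4pt] by contour shifts}
\end{center}
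\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the inversion formula for the integral transform whose kernel is the wave function of the Ruijsenaars hyperbolic system. The formula is due to Belousov and Khoroshkin. We obtain it for the same complex parameters and for a larger class of test functions. The decay of the transform follows from Lagrange interpolation and the shift of one contour, and the inversion follows from the residue theorem. The argument needs neither the Hamiltonians, nor the reflection of the coupling constant, nor singular integrals. Orthogonality and unitarity are recovered as corollaries.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.} The Ruijsenaars hyperbolic system \cite{R1} is a family of commuting difference operators in $n$ variables, depending on two periods $\bo=(\omega_1,\omega_2)$ and a coupling constant $g$. Halln\"as and Ruijsenaars \cite{HR1} found its joint eigenfunctions $\Psi_{\bl}(\bx)$ in the form of a recursive integral. Together with two explicit measures $\mu$ and $\hat\mu$, these functions define the transforms
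\begin{equation}\label{T}
\begin{aligned}
[T\vf](\bl)&=\int_{\R^n}d\bx\;\mu(\bx)\,\Psi_{\bl}(-\bx)\,\vf(\bx),\\
[T^\dagger\chi](\bx)&=\int_{\R^n}d\bl\;\hat\mu(\bl)\,\Psi_{\bl}(\bx)\,\chi(\bl).
\end{aligned}
\end{equation}
For $n=1$ they are the Fourier transform and its inverse.

For real parameters, unitarity of $T$ was proved by Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK3}, who stated the case of complex parameters as a conjecture. Belousov and Khoroshkin \cite{BK} settled that case by proving the inversion formula
\[
[T^\dagger T\vf](\bx)=\vf(\bx)
\]
for $\vf$ in a space $\cS_{\bo,g}$ of symmetric functions that are analytic and decaying in a strip. The purpose of this note is to give a simpler proof of their theorem.

\smallskip
{\bf 2.} The proof in \cite{BK}, which is the only one we know, has two parts. The first is an estimate of $[T\vf](\bl)$ for large $\bl$. It uses the eigenvalue equations for all the Hamiltonians and their symmetry with respect to a bilinear form. It treats three ranges of $\Re g$ separately, and one of them requires the symmetry $g\to\omega_1+\omega_2-g$ of the wave functions, which is a main result of \cite{BDKK4}. The second part is taken from \cite{BDKK3}: a regularized pairing of two wave functions tends to a delta function in a double limit. This rests on a multidimensional Sokhotski--Plemelj formula from \cite{DKM}. Both parts also use the bound on the wave function from \cite{BDKK2}.

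\smallskip
{\bf 3.} We replace both parts by contour shifts. The new point is the treatment of the decay. The recursive integral for $\Psi_{\bl}(\bx)$ contains the factor $e^{2\pi\imath\lambda_n(x_1+\ldots+x_n)}$, so one would like to move an integration variable $x_j$ into the upper half plane. The kernel of the recursion has $n-1$ poles $z_1,\ldots,z_{n-1}$ in the way. We insert the Lagrange identity
\begin{equation}\label{Lagr}
1=\sum_{j=1}^n\frac{(x_j-z_1)\cdots(x_j-z_{n-1})}{\prod_{l\ne j}(x_j-x_l)}.
\end{equation}
In the $j$-th term the numerator cancels these poles in $x_j$, and the zeroes of $\mu(\bx)$ cancel the denominator. The contour for $x_j$ can now be moved, which gives exponential decay for all admissible parameters at once (Proposition~\ref{prop:decay}). For the second part we move the test function off the real axis. Only one limit then remains, and it is a sum of $n!$ equal residues (Section~\ref{sec:proof}).

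Apart from standard properties of the double sine function, the proof of the inversion formula quotes two identities from \cite{BDKK2}: the Baxter equation \eqref{Q} and the duality \eqref{dual}. The earlier proof depends on both of them too, and they were known before the conjecture was posed. Everything else, including all bounds on the wave function, is proved below. The test functions may be analytic in an arbitrarily thin strip, and they need only half of the decay in the differences $x_j-x_k$ that is assumed in \cite{BK}.

\smallskip
{\bf 4.} Several ingredients come from earlier work. The Cauchy type integral of Lemma~\ref{lem:cauchy}, its recursive evaluation, and its use as a regularization are from \cite{BDKK3}, which follows the strategy of \cite{DKM}. We include the short calculation for completeness. Halln\"as and Ruijsenaars \cite{HR3} shift the contours of the recursive integral and collect residues one variable at a time in order to find the asymptotics of $\Psi$. For real periods and a restricted range of $g$ they obtain a sharper form of our Proposition~\ref{prop:bound}. Inequalities similar to Lemma~\ref{lem:ineq} underlie the bounds in \cite{HR1,HR3,BDKK2}. For Whittaker functions, Goldfeld and Kontorovich \cite{GK} derived an inversion formula from an explicit integral by residues. Finally, the passage from inversion to orthogonality and unitarity (Theorems~\ref{th2} and~\ref{th3}) follows \cite{BK}.

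\section{Notations}

Put
\[
g^*=\omega_1+\omega_2-g,\qquad \hat g=\frac{g}{\omega_1\omega_2},\qquad \hat g^*=\frac{g^*}{\omega_1\omega_2},\qquad \hat\bo=(\omega_2^{-1},\omega_1^{-1}).
\]
As in \cite{BK}, the parameters are complex numbers such that
\begin{equation}\label{cond}
\omega_1,\ \omega_2,\ g,\ g^*,\ \hat g,\ \hat g^*\quad\text{have positive real parts.}
\end{equation}
These conditions are preserved by the involution $(g,\bo)\mapsto(\hat g^*,\hat\bo)$. A hat over any other symbol means that this involution has been applied to it. We use the constants
\[
\nu=\pi\Re\hat g,\qquad \hat\nu=\pi\Re g^*,\qquad \rho=\min(\Re\omega_1,\Re\omega_2,\Re g,\Re g^*).
\]
In terms of the double sine function $S_2(z)=S_2(z|\bo)$ define
\[
\mu(x)=\frac{S_2(\imath x)}{S_2(\imath x+g)},\qquad
K(x)=\frac{1}{S_2(\frac{g^*}{2}+\imath x)\,S_2(\frac{g^*}{2}-\imath x)},\qquad
c=\frac{1}{\sqrt{\omega_1\omega_2}\,S_2(g)}.
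\]
The formulas of Appendix~\ref{app} give $\hat c=1/c$ and the following three properties.
\begin{itemize}
\item[(a)] $K(x)$ is even and analytic for $|\Im x|<\Re g^*/2$, and $K(x+\imath g^*/2)=1/\mu(x)$.
\item[(b)] In the strip $|\Im x|<\rho$ the function $\mu(x)$ is analytic, its only zero is $x=0$, and $\mu(x)=2\pi\imath\,c\,x+O(x^2)$.
\item[(c)] $K(x)\sim e^{\mp\pi\hat g x}$ as $\Re x\to\pm\infty$, uniformly in horizontal strips. Hence in any such strip, away from the poles of the function in question,
\[
|\mu(x)|\le Ce^{\nu|\Re x|},\qquad |\mu(x)|^{-1}\le Ce^{-\nu|\Re x|},\qquad |K(x)|\le Ce^{-\nu|\Re x|}.
\]
\end{itemize}

For a tuple $\bx=(x_1,\ldots,x_n)$ we write
\[
\bx'=(x_1,\ldots,x_{n-1}),\qquad \ul{\bx}=x_1+\ldots+x_n,\qquad |\bx|=\max_j|x_j|,
\]
and $\be=(1,\ldots,1)$. For tuples of any lengths, including length one, put
\begin{align*}
\mu(\bx)&=\frac1{n!}\prod_{j\ne k}\mu(x_j-x_k), & K(\bx,\by)&=\prod_{j,k}K(x_j-y_k),\\
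V(\bx)&=\sum_{j<k}|x_j-x_k|, & D(\bx,\by)&=\sum_{j,k}|x_j-y_k|.
\end{align*}
Thus $|\mu(\bx)|\le Ce^{2\nu V(\bx)}$ and $|K(\bx,\by)|\le Ce^{-\nu D(\bx,\by)}$ for real arguments. Variables are real unless stated otherwise. The constants $C$ may depend on $n$, the parameters, the test function and the small numbers $\delta,\ve$.

\section{Wave functions}

\subsection{Symmetries}

The wave function equals $1$ for $n=0$, and for $n\ge1$ it is defined by
\begin{equation}\label{Psi}
\Psi_{\bl}(\bx)=c^{\,n-1}\int_{\R^{n-1}}d\by\;\mu(\by)\,K(\bx,\by)\,e^{2\pi\imath\lambda_n(\ul{\bx}-\ul{\by})}\,\Psi_{\bl'}(\by).
\end{equation}
Convergence is checked in the proof of Proposition~\ref{prop:bound}. The function is symmetric in $\bx$. Changes of variables and induction give
\begin{equation}\label{shift}
\Psi_{-\bl}(-\bx)=\Psi_{\bl}(\bx),\qquad \Psi_{\bl}(\bx+s\be)=e^{2\pi\imath s\ul{\bl}}\,\Psi_{\bl}(\bx),\quad s\in\R.
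\end{equation}

We quote two results, in the normalization of \cite{BDKK3}. They hold under the conditions \eqref{cond} for all $\bx,\bl\in\R^n$ and $t\in\R$.

\medskip
\noindent\textit{1. Baxter equation} \hfill \cite[Theorem 4]{BDKK2}
\begin{equation}\label{Q}
c^{\,n}\int_{\R^n}d\by\;\mu(\by)\,K(\bx,\by)\,e^{2\pi\imath t(\ul{\bx}-\ul{\by})}\,\Psi_{\bl}(\by)=\hat K(t,\bl)\,\Psi_{\bl}(\bx).
\end{equation}
\noindent\textit{2. Duality} \hfill \cite[Theorem 5]{BDKK2}
\begin{equation}\label{dual}
\Psi_{\bl}(\bx)=\hat\Psi_{\bx}(\bl).
\end{equation}
By duality, $\Psi_{\bl}(\bx)$ is also symmetric in $\bl$. Written for the dual parameters, \eqref{Psi} and \eqref{Q} become
\begin{align}
\hat c^{\,n-1}\int_{\R^{n-1}}d\bg\;\hat\mu(\bg)\,\hat K(\bl,\bg)\,e^{2\pi\imath x_n(\ul{\bl}-\ul{\bg})}\,\Psi_{\bg}(\bx')&=\Psi_{\bl}(\bx),\label{dPsi}\\
\hat c^{\,n}\int_{\R^{n}}d\bg\;\hat\mu(\bg)\,\hat K(\bl,\bg)\,e^{2\pi\imath z(\ul{\bl}-\ul{\bg})}\,\Psi_{\bg}(\bx)&=K(z,\bx)\,\Psi_{\bl}(\bx),\label{dQ}
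\end{align}
where $z\in\R$.

\subsection{Bounds}

\begin{lemma}\label{lem:ineq}
Let $\bx\in\R^n$, $\by\in\R^{n-1}$, $a>0$ and $0\le\theta\le2a$. Then
\[
a\bigl[V(\bx)+V(\by)-D(\bx,\by)\bigr]\le\theta\,(|\bx|-|\by|).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. For $n>1$ arrange both tuples in increasing order. Then
\[
V(\bx)+V(\by)=\sum_{j\le k}(y_k-x_j)+\sum_{j>k}(x_j-y_k),
\]
because on both sides $x_j$ has coefficient $2j-n-1$ and $y_k$ has coefficient $2k-n$. Each summand is at most the corresponding summand $|x_j-y_k|$ of $D$. For $(j,k)=(1,1)$ and $(n,n-1)$ it is smaller by at least $2(x_1-y_1)$ and $2(y_{n-1}-x_n)$ respectively. One of these two numbers is at least $2(|\by|-|\bx|)$. So $D(\bx,\by)-V(\bx)-V(\by)\ge2\max(0,|\by|-|\bx|)$.
\end{proof}

\begin{proposition}\label{prop:bound}
The wave function is continuous on $\R^n\times\R^n$, and for every $\delta>0$
\begin{equation}\label{bound}
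|\Psi_{\bl}(\bx)|\le C\exp\bigl(-\nu V(\bx)-\hat\nu V(\bl)+\delta|\bx|+\delta|\bl|\bigr).
\end{equation}
Moreover, for $\lambda_1\le\ldots\le\lambda_n$ and $0<\ve<\rho$
\begin{equation}\label{Psi2}
\Psi_{\bl}(\bx)=c^{\,n-1}e^{-\pi(g^*-2\ve)[V(\bl)-V(\bl')]}\int_{\R^{n-1}}d\by\;
\frac{\mu(\by)\,e^{2\pi\imath\lambda_n(\ul{\bx}-\ul{\by})}\,\Psi_{\bl'}(\by)}{\prod_{j,k}\mu(x_j-y_k-\imath\ve)}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$ and assume $\delta\le\nu$. Combine (c), the bound for $n-1$, and Lemma~\ref{lem:ineq} with $\theta=2\delta$. This gives
\begin{equation}\label{major}
|\mu(\by)\,K(\bx+s\be,\by)\,\Psi_{\bl'}(\by)|\le C\,e^{-\nu V(\bx)-\hat\nu V(\bl')+\delta|\bl|+2\delta|\bx|-\delta|\by|},
\end{equation}
locally uniformly for complex $s$ in the strip $|\Im s|<\Re g^*/2$. The case $s=0$ shows that \eqref{Psi} converges and is continuous.

By symmetry we may now assume $\lambda_1\le\ldots\le\lambda_n$, so that $\sum_j(\lambda_n-\lambda_j)=V(\bl)-V(\bl')$. For real $s$ the substitution $\by\to\by-s\be$ turns \eqref{Psi} into
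\[
\Psi_{\bl}(\bx)=c^{\,n-1}e^{2\pi\imath s[V(\bl)-V(\bl')]}\int_{\R^{n-1}}d\by\;\mu(\by)\,K(\bx+s\be,\by)\,e^{2\pi\imath\lambda_n(\ul{\bx}-\ul{\by})}\,\Psi_{\bl'}(\by).
\]
By \eqref{major} the right side is analytic in the strip, so the equality holds there. At $s=\imath(g^*/2-\ve)$ it becomes \eqref{Psi2}, by (a). Since $V(\bl)-V(\bl')\le2n|\bl|$, the prefactor satisfies
\begin{equation}\label{pref}
\bigl|e^{-\pi(g^*-2\ve)[V(\bl)-V(\bl')]}\bigr|\le e^{-\hat\nu V(\bl)+\hat\nu V(\bl')+4\pi n\ve|\bl|}.
\end{equation}
The inequalities \eqref{major} and \eqref{pref} give \eqref{bound}, because $\delta$ and $\ve$ are arbitrarily small.
\end{proof}

\section{Spectral transform}

Let $\cS$ be the space of symmetric functions $\vf$ for which there exist $h,\kappa>0$ such that $\vf$ is analytic in the strips $|\Im x_j|\le h$ and satisfies there
\begin{equation}\label{S}
|\vf(\bx)|\le C\exp\bigl(-\nu V(\Re\bx)-\kappa|\Re\bx|\bigr).
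\end{equation}
The space $\cS_{\bo,g}$ of \cite{BK} is obtained by prescribing $h=\min(\Re\omega_1,\Re\omega_2)/2$ and replacing $\nu$ with $2\nu$. Hence $\cS_{\bo,g}\subset\cS$.

The numbers $h$ and $\kappa$ can be decreased, so from now on we assume $h<\rho/2$ and $\kappa<\nu$. By \eqref{bound}, the integral $[T\vf](\bl)$ in \eqref{T} converges absolutely for $\vf\in\cS$.

\begin{proposition}\label{prop:decay}
For $\vf\in\cS$ and $\bl\in\R^n$
\[
|[T\vf](\bl)|\le C\exp\bigl(-\hat\nu V(\bl)-\pi h|\bl|\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{shift},
\[
[T\vf](\bl)=\int_{\R^n}d\bx\;\mu(\bx)\,\Psi_{-\bl}(\bx)\,\vf(\bx)=\int_{\R^n}d\bx\;\mu(\bx)\,\Psi_{\bl}(\bx)\,\vf(-\bx).
\]
One of the tuples $\pm\bl$ has $|\bl|$ as its largest component, and $\vf(-\bx)$ also satisfies \eqref{S}. So it is enough to estimate
\[
M(\bl)=\int_{\R^n}d\bx\;\mu(\bx)\,\Psi_{\bl}(\bx)\,\vf(\bx)\qquad\text{for}\quad\lambda_1\le\ldots\le\lambda_n=|\bl|.
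\]
Take $0<\ve<h$ and $0<\delta<\kappa/2$. Substitute \eqref{Psi2} and change the order of integration, as \eqref{major} and \eqref{S} permit. With $z_k=y_k+\imath\ve$ we get
\begin{gather}
M(\bl)=c^{\,n-1}e^{-\pi(g^*-2\ve)[V(\bl)-V(\bl')]}\int_{\R^{n-1}}d\by\;\mu(\by)\,\Psi_{\bl'}(\by)\,e^{-2\pi\imath\lambda_n\ul{\by}}\,I(\by),\label{M}\\
I(\by)=\int_{\R^n}d\bx\;\frac{\mu(\bx)\,\vf(\bx)\,e^{2\pi\imath\lambda_n\ul{\bx}}}{\prod_{j,k}\mu(x_j-z_k)}.\nonumber
\end{gather}

Insert the identity \eqref{Lagr} into $I(\by)$. (It expresses the leading coefficient of the polynomial $\prod_k(x-z_k)$ through its values at $x_1,\ldots,x_n$.) Each of the $n$ terms is integrable because $\mu(\bx)$ vanishes at $x_j=x_l$, and by symmetry their integrals are equal. Thus
\[
I(\by)=n\int_{\R^n}d\bx\;\frac{\mu(\bx)}{\prod_{l<n}(x_n-x_l)}\cdot\frac{\prod_k(x_n-z_k)}{\prod_{j,k}\mu(x_j-z_k)}\cdot\vf(\bx)\,e^{2\pi\imath\lambda_n\ul{\bx}}.
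\]
By (b), both fractions are analytic in $x_n$ for $0\le\Im x_n\le h$. By (c), they are bounded in this strip by
\[
Ce^{2\nu V(\Re\bx)}\qquad\text{and}\qquad C(1+|\Re\bx|+|\by|)^{n-1}e^{-\nu D(\Re\bx,\by)}
\]
respectively. We may therefore move the contour of $x_n$ to $\R+\imath h$. Using \eqref{S} and then Lemma~\ref{lem:ineq} with $\theta=\kappa/2$, we find
\begin{align*}
|I(\by)|&\le Ce^{-2\pi h\lambda_n}\int_{\R^n}d\bx\;(1+|\bx|+|\by|)^{n-1}\,e^{\nu V(\bx)-\nu D(\bx,\by)-\kappa|\bx|}\\
&\le Ce^{-2\pi h|\bl|}\,(1+|\by|)^{n-1}\,e^{-\nu V(\by)-\kappa|\by|/2}.
\end{align*}
Substitute this into \eqref{M}, and apply \eqref{bound} to $\Psi_{\bl'}(\by)$ and \eqref{pref} to the prefactor. The integral over $\by$ converges since $\delta<\kappa/2$, and
\[
|M(\bl)|\le C\exp\bigl(-\hat\nu V(\bl)+(4\pi n\ve+\delta-2\pi h)|\bl|\bigr).
\]
It remains to choose $\ve$ and $\delta$ with $4\pi n\ve+\delta\le\pi h$.
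\end{proof}

Propositions~\ref{prop:bound} and~\ref{prop:decay} give the following statement.

\begin{corollary}\label{cor}
For $\vf\in\cS$ and every $\delta>0$
\begin{equation}\label{dom}
\bigl|\hat\mu(\bl)\,\Psi_{\bl}(\bx)\,[T\vf](\bl)\bigr|\le C\exp\bigl(-\nu V(\bx)+\delta|\bx|-(\pi h-\delta)|\bl|\bigr).
\end{equation}
In particular, the integral $[T^\dagger T\vf](\bx)$ converges absolutely and is continuous in $\bx\in\R^n$.
\end{corollary}

\begin{remark}
On the smaller space $\cS_{\bo,g}$, the estimate of \cite[Proposition 2]{BK} has a better exponential rate than Proposition~\ref{prop:decay}. Any positive rate suffices for the theorems below.
\end{remark}

\section{Inversion formula and orthogonality}

\subsection{Statements}

Since $\cS_{\bo,g}\subset\cS$, the next two theorems contain Theorems 1 and 2 of \cite{BK}. In both the parameters are subject only to \eqref{cond}, and all integrals converge absolutely.

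\begin{theorem}\label{th1}
If $\vf\in\cS$, then $[T^\dagger T\vf](\bx)=\vf(\bx)$ for all $\bx\in\R^n$.
\end{theorem}

\begin{theorem}\label{th2}
If $\vf_1,\vf_2\in\cS$, then
\[
\int_{\R^n}d\bl\;\hat\mu(\bl)\,[T\vf_1](-\bl)\,[T\vf_2](\bl)=\int_{\R^n}d\bx\;\mu(\bx)\,\vf_1(\bx)\,\vf_2(\bx).
\]
\end{theorem}

Theorem~\ref{th1} expresses the completeness of the wave functions. By \eqref{dual} we have $TT^\dagger=\hat T^\dagger\hat T$. So the same theorem for the dual parameters gives $TT^\dagger\chi=\chi$ for $\chi\in\hat\cS$, which is their orthogonality.

\subsection{Cauchy integral}

The following lemma and the recursion in its proof are due to \cite[Proposition 1]{BDKK3}.

\begin{lemma}\label{lem:cauchy}
For $\bx,\by\in\R^n$ and $t\in\R$
\begin{equation}\label{cauchy}
\int_{\R^n}d\bl\;\hat\mu(\bl)\,\hat K(t,\bl)\,\Psi_{\bl}(\bx)\,\Psi_{\bl}(-\by)=c^{\,n}\,e^{2\pi\imath t(\ul{\bx}-\ul{\by})}\,K(\bx,\by).
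\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $J_n(\bx,\by)$, with $J_0=1$. Expand $\Psi_{\bl}(\bx)$ by \eqref{dPsi}, and write $\hat K(t,\bl)\,\hat K(\bl,\bg)=\hat K((\bg,t),\bl)$. The integral over $\bl$ is then given by \eqref{dQ} with $z=-x_n$. Since $\hat c^{-1}=c$,
\[
J_n(\bx,\by)=c\,e^{2\pi\imath tx_n}K(x_n,\by)\int_{\R^{n-1}}d\bg\;\hat\mu(\bg)\,\Psi_{\bg}(\bx')\,\Psi_{(\bg,t)}(-\by).
\]
Next expand $\Psi_{(\bg,t)}(-\by)$ by \eqref{dPsi}, with integration variable $\bb\in\R^{n-1}$. The integral over $\bg$ is given by \eqref{dQ} for $n-1$ variables with $z=y_n$. We obtain
\[
J_n(\bx,\by)=c\,e^{2\pi\imath t(x_n-y_n)}\,K(x_n,\by)\,K(\bx',y_n)\,J_{n-1}(\bx',\by'),
\]
and \eqref{cauchy} follows by induction.

It remains to justify the two changes of the order of integration. Put $(\bm u,\bm v)=(\bl,\bg)$ in the first case and $(\bm u,\bm v)=((\bg,t),\bb)$ in the second, where $V(\bg)\le V(\bm u)-|\bm u|+2|t|$. For fixed $\bx,\by,t$, the bound \eqref{bound} shows that in both cases the integrand is at most
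\[
C\exp\bigl(\hat\nu[V(\bm u)+V(\bm v)-D(\bm u,\bm v)]-\hat\nu|\bm u|+\delta|\bm u|+\delta|\bm v|\bigr).
\]
By Lemma~\ref{lem:ineq} with $\theta=2\delta$, this is at most $Ce^{-(\hat\nu-3\delta)|\bm u|-\delta|\bm v|}$, which is integrable for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{sec:proof}

By Corollary~\ref{cor} both sides are continuous, so we may fix $\bx\in\R^n$ with distinct components. Put $\ve=h/n$.

\smallskip
{\bf 1.} In \eqref{cauchy} replace $\bx$ by $\bx+s\be$ with real $s$. Multiply by $e^{-2\pi\imath nst}\mu(\by)\,\vf(\by)$ and integrate over $\by$. Fubini's theorem applies by \eqref{bound} and \eqref{S}, and we get
\begin{multline}\label{smear}
\int_{\R^n}d\bl\;\hat\mu(\bl)\,\Psi_{\bl}(\bx)\,[T\vf](\bl)\prod_{j=1}^ne^{-2\pi\imath s(t-\lambda_j)}\hat K(t-\lambda_j)\\
=c^{\,n}\int_{(\R+\imath\ve)^n}d\by\;\mu(\by)\,\vf(\by)\,e^{2\pi\imath t(\ul{\bx}-\ul{\by})}\,K(\bx+s\be,\by).
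\end{multline}
On the right we have also raised the contours from $\R$ to $\R+\imath\ve$. No poles are met because $\ve<\rho/2$. The integrand decays like $e^{-\nu\sum_k|\Re y_k|}$, by (c), \eqref{S} and the inequality $V(\Re\by)\le(n-1)\sum_k|\Re y_k|$.

The right side of \eqref{smear} is analytic in $s$ for $|\Im s-\ve|<\Re g^*/2$. By (c), the function $e^{-2\pi\imath su}\hat K(u)$ is bounded uniformly in $u\in\R$ and $|\Im s|\le\Re g^*/2$. So by \eqref{dom} the left side is continuous in this closed strip and analytic inside it. Hence \eqref{smear} holds at $s=\imath g^*/2$, where by (a) it reads
\begin{multline}\label{key}
\int_{\R^n}d\bl\;\hat\mu(\bl)\,\Psi_{\bl}(\bx)\,[T\vf](\bl)\prod_{j=1}^ne^{\pi g^*(t-\lambda_j)}\hat K(t-\lambda_j)\\
=c^{\,n}\int_{(\R+\imath\ve)^n}d\by\;\frac{\mu(\by)\,\vf(\by)\,e^{2\pi\imath t(\ul{\bx}-\ul{\by})}}{\prod_{j,k}\mu(x_j-y_k)}.
\end{multline}

\smallskip
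{\bf 2.} Let $t\to+\infty$. By (c), the function $e^{\pi g^*u}\hat K(u)$ is bounded on $\R$ and tends to $1$ as $u\to+\infty$. By dominated convergence, the left side of \eqref{key} tends to $[T^\dagger T\vf](\bx)$.

Consider the integrand on the right in the region $-h\le\Im y_k\le\ve$. As before, it decays exponentially in each $\Re y_k$. Since $h+\ve<\rho$, property (b) shows that its only singularities there are simple poles at $y_k=x_j$. Move the contour of $y_1$ down to $\R-\imath h$. In each of the resulting residues move the contour of $y_2$ down to $\R-\imath h$, and continue in this way up to $y_n$.

In every term that still contains an integral, one variable lies on $\R-\imath h$ and the others are real or lie on $\R+\imath\ve$. Such a term tends to zero, because it depends on $t$ only through the exponential, and
\[
\bigl|e^{2\pi\imath t(\ul{\bx}-\ul{\by})}\bigr|=e^{2\pi t\Im\ul{\by}}\le e^{2\pi t[(n-1)\ve-h]}=e^{-2\pi\ve t}.
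\]
The remaining terms are the residues at the points $\by=(x_{j_1},\ldots,x_{j_n})$. By (b),
\[
-2\pi\imath\Res_{y=x}\frac{c}{\mu(x-y)}=1,
\]
so each of these points contributes
\[
\frac{\mu(\by)\,\vf(\by)\,e^{2\pi\imath t(\ul{\bx}-\ul{\by})}}{\prod_{k=1}^n\prod_{j\ne j_k}\mu(x_j-x_{j_k})}.
\]
If two of the indices $j_k$ coincide, then $\mu(\by)=0$. Otherwise $\by$ is one of the $n!$ permutations of $\bx$, the denominator equals $n!\,\mu(\bx)$, and the contribution is $\vf(\bx)/n!$. Thus the right side of \eqref{key} tends to $\vf(\bx)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}

Multiply the equality $\vf_2=T^\dagger T\vf_2$ by $\mu(\bx)\,\vf_1(\bx)$ and integrate over $\bx$. The double integral converges absolutely by \eqref{dom} and \eqref{S}. Integrating over $\bx$ first produces the factor $[T\vf_1](-\bl)$, by \eqref{shift}. \hfill$\Box$

\section{Unitarity regimes}

For completeness we also deduce Theorem 3 of \cite{BK}, along the lines of that paper. Suppose that the periods are real or complex conjugate, and that $\bar g=g$ or $\bar g=g^*$. These are the four unitarity regimes. Put
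\[
w(\bx)=\mu(\bx)\quad\text{if }\bar g=g,\qquad\quad w(\bx)=\frac1{n!}\prod_{j\ne k}S_2(\imath x_j-\imath x_k)\quad\text{if }\bar g=g^*,
\]
and define
\[
[F\vf](\bl)=\int_{\R^n}d\bx\;w(\bx)\,\overline{\Psi_{\bl}(\bx)}\,\vf(\bx),\qquad
[F^\dagger\chi](\bx)=\int_{\R^n}d\bl\;\hat w(\bl)\,\Psi_{\bl}(\bx)\,\chi(\bl).
\]

\begin{theorem}\label{th3}
In each regime $F^\dagger F\vf=\vf$ for $\vf\in\cS$, and $F$ extends to a unitary operator from $L_2^{\mathrm{sym}}(\R^n,w)$ onto $L_2^{\mathrm{sym}}(\R^n,\hat w)$.
\end{theorem}

\begin{proof}
Let $\eta=\mu/w$. In all four regimes $\overline{S_2(z)}=S_2(\bar z)$. Together with \eqref{refl} this implies $w\ge0$, $|\eta|=1$ and $\overline{\Psi_{\bl}(\bx;g)}=\Psi_{\bl}(-\bx;\bar g)$. Hence
\[
\overline{\Psi_{\bl}(\bx)}=\eta(\bx)\,\hat\eta(\bl)\,\Psi_{\bl}(-\bx).
\]
For $\bar g=g$ this is immediate. For $\bar g=g^*$ it follows from the reflection symmetry $\Psi_{\bl}(\bx;g^*)=\eta(\bx)\,\hat\eta(\bl)\,\Psi_{\bl}(\bx;g)$ of \cite[Theorem 5]{BDKK4}, which we use only at this point. So $F=\hat\eta\,T$ and $F^\dagger=T^\dagger\hat\eta^{-1}$, and Theorem~\ref{th1} gives $F^\dagger F\vf=\vf$.

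Multiply this equality by $w\,\overline{\vf}$ and integrate. As in the proof of Theorem~\ref{th2}, we see that $F$ preserves norms on $\cS$. The space $\cS$ contains the products of $e^{-\sum_jx_j^2}$ with symmetric polynomials. These are dense in $L_2^{\mathrm{sym}}(\R^n,w)$ because $w$ grows at most exponentially. Hence $F$ extends to an isometry.

The dual parameters belong to the same regime, and $F^\dagger\chi=\overline{\hat F\bar\chi}$ by \eqref{dual}. So $F^\dagger$ extends from $\hat\cS$ to an isometry as well. By Fubini's theorem and \eqref{bound}, the two isometries are adjoint to each other. Therefore they are unitary.
\end{proof}

\appendix

\section{Double sine function}\label{app}

We list the standard facts that were used. See \cite{KK,R2}, and \cite[Appendix A]{BDKK1} for complex periods.

For $\Re\omega_1,\Re\omega_2>0$ the function $S_2(z|\bo)$ is meromorphic in $z$, and it is analytic and symmetric in the periods. Its zeroes are the points $-m_1\omega_1-m_2\omega_2$ and its poles are the points $(m_1+1)\omega_1+(m_2+1)\omega_2$, with integers $m_1,m_2\ge0$. It satisfies
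\begin{equation}\label{refl}
S_2(z)\,S_2(\omega_1+\omega_2-z)=1,\qquad S_2(z)=\frac{2\pi z}{\sqrt{\omega_1\omega_2}}+O(z^2),
\end{equation}
with the principal branch of the square root. These facts give (a) and (b).

As $\Im z\to\pm\infty$, uniformly in vertical strips,
\[
S_2(z)\sim\exp\biggl(\pm\frac{\pi\imath}{2\omega_1\omega_2}\Bigl[\Bigl(z-\frac{\omega_1+\omega_2}{2}\Bigr)^2-\frac{\omega_1^2+\omega_2^2}{12}\Bigr]\biggr),
\]
which gives (c).

For positive periods, $S_2$ is homogeneous of degree zero in $(z,\bo)$, so $S_2(\hat g|\hat\bo)=S_2(g|\bo)$. This identity extends analytically to complex periods, and together with \eqref{refl} it gives $\hat c=1/c$. Finally, $\overline{S_2(z|\bo)}=S_2(\bar z|\bar{\bo})$.

\begin{thebibliography}{BDKK4}

\bibitem[BDKK1]{BDKK1} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \textit{Baxter operators in Ruijsenaars hyperbolic system I: commutativity of $Q$-operators}, Ann. Henri Poincar\'e \textbf{25} (2024) 3207--3258, \texttt{arXiv:2303.06383}.

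\bibitem[BDKK2]{BDKK2} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \textit{Baxter operators in Ruijsenaars hyperbolic system II: bispectral wave functions}, Ann. Henri Poincar\'e \textbf{25} (2024) 3259--3296, \texttt{arXiv:2303.06382}.

\bibitem[BDKK3]{BDKK3} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \textit{Baxter operators in Ruijsenaars hyperbolic system III: orthogonality and completeness of wave functions}, Ann. Henri Poincar\'e \textbf{25} (2024) 3297--3332, \texttt{arXiv:2307.16817}.

\bibitem[BDKK4]{BDKK4} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, \textit{Baxter operators in Ruijsenaars hyperbolic system IV: coupling constant reflection symmetry}, Commun. Math. Phys. \textbf{405} (2024), \texttt{arXiv:2308.07619}.

\bibitem[BK]{BK} N. Belousov, S. Khoroshkin, \textit{Ruijsenaars spectral transform}, \texttt{arXiv:2411.19659} (2024).

\bibitem[DKM]{DKM} S. E. Derkachov, K. K. Kozlowski, A. N. Manashov, \textit{Completeness of SoV representation for $SL(2,\mathbb R)$ spin chains}, SIGMA \textbf{17} (2021) 063, \texttt{arXiv:2102.13570}.

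\bibitem[GK]{GK} D. Goldfeld, A. Kontorovich, \textit{On the determination of the Plancherel measure for Lebedev--Whittaker transforms on $GL(n)$}, Acta Arith. \textbf{155} (2012) 15--26, \texttt{arXiv:1102.5086}.

\bibitem[HR1]{HR1} M. Halln\"as, S. Ruijsenaars, \textit{Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. I. First steps}, Int. Math. Res. Not. \textbf{2014}:16 (2014) 4400--4456, \texttt{arXiv:1206.3787}.

\bibitem[HR3]{HR3} M. Halln\"as, S. Ruijsenaars, \textit{Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. III. Factorized asymptotics}, Int. Math. Res. Not. \textbf{2021}:6 (2021) 4679--4708, \texttt{arXiv:1905.12918}.

\bibitem[KK]{KK} N. Kurokawa, S. Koyama, \textit{Multiple sine functions}, Forum Math. \textbf{15} (2003) 839--876.

\bibitem[R1]{R1} S. N. M. Ruijsenaars, \textit{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Commun. Math. Phys. \textbf{110} (1987) 191--213.

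\bibitem[R2]{R2} S. N. M. Ruijsenaars, \textit{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. \textbf{38} (1997) 1069--1146.

\end{thebibliography}

\end{document}
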